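\documentclass[english,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Quantum information scrambling from randomized measurements at a near-optimal cost set by operator size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local randomized measurements probe scrambling without time reversal, but give only ``modified'' out-of-time ordered correlators (OTOCs), whose error is unknown. Here, we show that adding one global rotation yields converging upper and lower bounds on the exact OTOC, for arbitrary dynamics. If the evolved operator has size $k$, then $5.27^{k+o(k)}$ runs suffice at fixed accuracy, whatever the number of qubits and the interaction range. In large systems, $4.93^k$ runs are necessary for every ancilla-free protocol with one forward evolution per run, even with entangled inputs and adaptive measurements. For trapped-ion chains with interaction exponent $\alpha>1$, the cost at fixed time is polynomial in the inverse error. This is an exponential improvement over the modified OTOCs.
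\end{abstract}
\maketitle

Quantum simulators built from ions, atoms and superconducting circuits can follow how a local perturbation spreads through an interacting system. The most direct probes are echo experiments~\cite{Garttner,Mi,Google}, whose sampling cost is well understood~\cite{Chiew}. An echo requires the dynamics to run backwards, which is difficult for many analog devices.

The standard measure of this ``scrambling'' is the infinite-temperature out-of-time ordered correlator (OTOC) of $N$ qubits,
\begin{equation}
O(t)=2^{-N}\,\Tr[W(t)VW(t)V].
\end{equation}
Here $W(t)=U^\dagger WU$, where $U$ is the evolution operator, $W$ is a spin component with eigenvalues $\pm1$, and $V$ is a Pauli operator. Joshi \emph{et al.}~\cite{Joshi} probed it with forward evolution alone, in a chain of ten ions with power-law interactions. They used the local randomized protocol of Vermersch \emph{et al.}~\cite{Vermersch}, which combines $2^n$ initial states into a modified OTOC $O_n(t)$. In general this is exact only for $n=N$, and the choice $n=2$ was justified by classical simulation.

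Other forward-only methods use global random unitaries~\cite{Vermersch,Toga}, classical shadows~\cite{Garcia}, or sums of linear responses~\cite{Jin}. Their general costs are exponential in $N$, and an exponential cost is unavoidable for Haar-random dynamics~\cite{Cotler}. Random product states also give the generating function of the operator size on a restricted interval~\cite{Qi,Blocher}, but inverting it is ill-conditioned~\cite{Blocher}. An observable containing only terms on at most $k$ qubits can be learned to error $\epsilon$ from $\epsilon^{-\mathcal O(k)}e^{\tilde{\mathcal O}(k^2)}\log N$ samples~\cite{LowDegree}. Hamiltonian evolution, however, produces terms of every size. To our knowledge, the cost of the exact OTOC has not been determined for an operator that occupies a few unknown sites of a large system, as happens with long-range interactions.

In this letter, we determine the exponent of this cost to about $4\%$. We first present a protocol that brackets $O(t)$ between two measurable quantities, using only the operations of Ref.~\cite{Joshi}. We then bound the number of runs, apply the bound to ion chains, and prove a nearly matching lower bound. All results are analytical. The longer proofs are in the Supplemental Material (SM).

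{\it Setup and protocol}---
We expand $W(t)=\sum_Pc_PP$ in Pauli strings, so that $\sum_Pc_P^2=1$. The size $|P|$ is the number of non-identity factors of $P$, and
\begin{equation}
T(k)=\sum_{|P|>k}c_P^2
\end{equation}
is the tail of the size distribution. The operators $W_\pm=[W(t)\pm VW(t)V]/2$ collect the strings that commute ($P\in+$) or anticommute ($P\in-$) with $V$. Their weights $p_\pm=\sum_{P\in\pm}c_P^2$ obey $p_++p_-=1$ and $O(t)=p_+-p_-$.

A run starts with a global rotation by a uniformly random angle $\theta$, which prepares $\ket\theta=[\cos(\theta/2)\ket0+\sin(\theta/2)\ket1]^{\otimes N}$. This is the only new operation. Next we apply $u=u_1\otimes\dots\otimes u_N$, with the $u_i$ drawn independently from the Haar measure or the single-qubit Clifford group. We then apply $V$ with probability $1/2$, evolve with $U$, and measure $W$. The same $u$ is used for many runs. These runs sample the functions $f^\pm_u(\theta)=\bra\theta u^\dagger W_\pm u\ket\theta$ and their harmonics
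\begin{equation}
f^\pm_{u,m}=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-im\theta}f^\pm_u(\theta).
\end{equation}
With an overline for the average over $u$, we define
\begin{equation}
Q_K^\pm=\sum_{|m|\le K}\cosh(mh)\,\overline{|f^\pm_{u,m}|^2},
\qquad \cosh h=3 .
\label{eq:Q}
\end{equation}
The weights $1,3,17,99,\dots$ are the Chebyshev polynomials evaluated at $3$, and $e^h=3+2\sqrt2$. Counting spins by a phase scan goes back to multiple-quantum NMR~\cite{Baum}, where it is combined with an echo. Chebyshev filters of Pauli weight appear, for a different task, in Ref.~\cite{Schuster}.

{\it Measurement of exact OTOCs}---
We now relate Eq.~\eqref{eq:Q} to $O(t)$. The Bloch vectors $\mathbf n_i(\theta)$ of $u\ket\theta$ are independent between sites and have zero mean. They satisfy $\overline{n_i^a(\theta)n_i^b(\theta')}=\delta_{ab}\cos(\theta-\theta')/3$. Different Pauli strings are therefore uncorrelated, and
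\begin{equation}
\overline{f^\pm_u(\theta)f^\pm_u(\theta')}=\sum_{P\in\pm}c_P^2\left[\frac{\cos(\theta-\theta')}{3}\right]^{|P|}.
\label{eq:corr}
\end{equation}
At $\theta=\theta'$ this is the relation of Ref.~\cite{Qi}. By the binomial theorem, a string of size $w$ contributes $c_P^2\,6^{-w}\binom{w}{(w+m)/2}$ to $\overline{|f^\pm_{u,m}|^2}$, and nothing if $w+m$ is odd. This expression is even in $m$, so we may replace $\cosh(mh)$ by $e^{mh}$ in Eq.~\eqref{eq:Q}. We obtain
\begin{equation}
Q_K^\pm=\sum_{P\in\pm}c_P^2\,\pi_K(|P|).
\label{eq:filter}
\end{equation}
Here $\pi_K(w)$ is the probability that a walk of $w$ steps, each equal to $\pm1$ with probability $e^{\pm h}/6$, ends in $[-K,K]$.

Since $\pi_K$ is a probability, no string is counted with more than its true weight. Thus $0\le Q_K^\pm\le p_\pm$, and for every $U$, $N$ and $K$,
\begin{equation}
2Q_K^+-1\;\le\;O(t)\;\le\;1-2Q_K^- .
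\label{eq:bracket}
\end{equation}
Both bounds improve monotonically with $K$. The half-width $1-Q_K^+-Q_K^-$ is itself measured, so convergence can be certified without a model or a simulation.

The half-width is at most $T(K)$, because $\pi_K(w)=1$ for $w\le K$. The walk has drift $\tanh h=2\sqrt2/3$, so a smaller cutoff also works. For $K\ge k\tanh h$, Hoeffding's inequality gives
\begin{equation}
1-Q_K^+-Q_K^-\le T(k)+2e^{-(K-k\tanh h)^2/(2k)}.
\label{eq:width}
\end{equation}

The weights in Eq.~\eqref{eq:Q} amplify both projection noise and rare large signals. To control both, we draw the number of runs for each $u$ from a geometric sequence of batch sizes. As shown in the SM, $Q_K^\pm$ are then estimated to error $\epsilon/4$, with probability at least $2/3$, from
\begin{equation}
M=\mathcal O\!\left((K+1)^2e^{hK}/\epsilon^2\right)
\label{eq:MK}
\end{equation}
runs. The schedule is fixed in advance, and processing takes $\mathcal O(K+1)$ operations per run.

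Suppose now that $T(k)\le\epsilon/4$, with $\epsilon\le1/2$, and take $K=\lceil k\tanh h+\sqrt{2k\ln(8/\epsilon)}\rceil$. By Eq.~\eqref{eq:width}, the midpoint $Q_K^+-Q_K^-$ is within $\epsilon/2$ of $O(t)$. As $e^{h\tanh h}<5.27$, we obtain our first main result: \emph{the exact OTOC is measured to error $\epsilon$ with}
\begin{equation}
M\le 5.27^{\,k}\;e^{\mathcal O(\sqrt{k\ln(1/\epsilon)})}\,\epsilon^{-2}
\label{eq:upper}
\end{equation}
\emph{runs, independently of $N$ and of where the strings are located.} Reading out all spins gives the OTOC for all $N$ positions of $W$ at an extra factor $\mathcal O(\log N)$.

{\it Long-range interactions and decoherence}---
Trapped-ion chains realize $U=e^{-iHt}$ with
\begin{equation}
H=\sum_{i<l}J_{il}\sigma_i^x\sigma_l^x+B\sum_i\sigma_i^z,
\qquad J_{il}=\frac{J_0}{|i-l|^\alpha}.
\label{eq:H}
\end{equation}
Let $\Lambda$ be the spectral norm of the matrix $J$. A quantum-walk argument of the type introduced in Ref.~\cite{Lucas} gives $T(k)\le9\exp(-2ke^{-4\Lambda t})$ (see SM). Inserting $K=\lceil\frac12e^{4\Lambda t}\ln(36/\epsilon)\rceil$ into Eq.~\eqref{eq:MK} and using $h<2$, we find
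\begin{equation}
M=\mathcal O\!\left[(36/\epsilon)^{\,2+e^{4\Lambda t}}\right].
\label{eq:poly}
\end{equation}
For $\alpha>1$ we have $\Lambda\le2|J_0|\zeta(\alpha)$. The cost at any fixed time is then polynomial in $1/\epsilon$, uniformly in $N$ and $B$. At late times it is better to take for $k$ the width of a Frobenius light cone~\cite{ChenLucas}. For $\alpha\le1$, $\Lambda$ grows with $N$, while Eqs.~\eqref{eq:bracket} and \eqref{eq:upper} hold unchanged.

The gain over the modified OTOCs can be computed at $B=0$. Take $V=\sigma_1^z$ and $W=(\sigma_j^x+\sigma_j^z)/\sqrt2$ with $j\ne1$. For a long chain, a generic fixed time and any $\alpha>1/2$, two facts are derived in the SM: (i) the error of $O_n$ decays only as $n^{1-2\alpha}$, so the earlier protocol prescribes $\exp[\Omega(\epsilon^{-1/(2\alpha-1)})]$ initial states; (ii) our protocol needs $\epsilon^{-2-o(1)}$ runs. This separation covers both exponents studied in Ref.~\cite{Joshi}, $\alpha=1.21$ and $0.85$.

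The robustness observed in that experiment is retained. In the flip-flop limit $B\gg J_0$, with $W=\sigma_j^x$ and $V=\sigma_1^z$, global dephasing multiplies $Q_K^+$ and $Q_K^-$ by the same factor (see SM). The ratio $(Q_K^+-Q_K^-)/(Q_K^++Q_K^-)$ is thus unchanged, and lies inside the noiseless interval~\eqref{eq:bracket}.

{\it Limits on other probes of scrambling}---
We next ask whether more elaborate experiments can do better. Consider protocols in which each run prepares any $N$-qubit state, applies the unknown $U$ once, and performs any measurement on all $N$ qubits. States and measurements may depend on earlier outcomes. This class includes the local and global protocols of Ref.~\cite{Vermersch} and ancilla-free shadow protocols.

Our second main result is the following. \emph{There is a constant $\epsilon_0>0$ such that, for each $\epsilon\le\epsilon_0$, all sufficiently large $k$ and all $N\ge N_0(k,\epsilon)$, any such protocol needs}
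\begin{equation}
M\ge4.93^{\,k}
\label{eq:lower}
\end{equation}
\emph{runs to estimate $O(t)$ to error $\epsilon$, with probability $2/3$, for every $U$ with $T(k)\le\epsilon/4$.} The exponents in Eqs.~\eqref{eq:upper} and \eqref{eq:lower} are $1.662k$ and $1.595k$.

The origin of this bound is visible in Eq.~\eqref{eq:corr}. Correlations between runs reveal the generating functions $\sum_{P\in\pm}c_P^2z^{|P|}$ for $z\in[-1/3,1/3]$, whereas the OTOC needs $z=1$. In the SM we construct two families of dynamics whose generating functions nearly agree on this interval and differ at $z=1$. Entangled inputs do not help, since any state of a large system looks like a mixture of product states on a few random sites.

{\it Conclusion and outlook}---
We have shown that random product states and single-spin readout give the exact OTOC, with a certified error and a cost set by operator size. This size dependence is nearly optimal among ancilla-free protocols with one evolution per run. When the operator fills the system, the global protocol of Ref.~\cite{Vermersch}, with of order $2^N$ runs, is cheaper. The lower bound concerns unknown dynamics, and does not restrict methods that learn a Hamiltonian and then simulate or reverse it. We have not closed the gap between $4.93$ and $5.27$. Extending the phase scan to higher-order OTOCs~\cite{Google} is a natural next step.

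\begin{thebibliography}{99}
\bibitem{Garttner} M. G\"arttner \emph{et al.}, Nat. Phys. \textbf{13}, 781 (2017).
\bibitem{Mi} X. Mi \emph{et al.}, Science \textbf{374}, 1479 (2021).
\bibitem{Google} Google Quantum AI and Collaborators, Nature \textbf{646}, 825 (2025).
\bibitem{Chiew} S.-H. Chiew, A. Angrisani, and Z. Holmes, arXiv:2607.15493.
\bibitem{Joshi} M. K. Joshi \emph{et al.}, Phys. Rev. Lett. \textbf{124}, 240505 (2020).
\bibitem{Vermersch} B. Vermersch, A. Elben, L. M. Sieberer, N. Y. Yao, and P. Zoller, Phys. Rev. X \textbf{9}, 021061 (2019).
\bibitem{Toga} G. C. Toga \emph{et al.}, arXiv:2604.05038.
\bibitem{Garcia} R. J. Garcia, Y. Zhou, and A. Jaffe, Phys. Rev. Research \textbf{3}, 033155 (2021).
\bibitem{Jin} Y.-H. Jin, X. He, and Y. Chen, arXiv:2611.30068.
\bibitem{Cotler} J. Cotler, T. Schuster, and M. Mohseni, arXiv:2208.02256.
\bibitem{Qi} X.-L. Qi, E. J. Davis, A. Periwal, and M. Schleier-Smith, arXiv:1906.00524.
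\bibitem{Blocher} P. D. Blocher, K. Chinni, S. Omanakuttan, and P. M. Poggi, arXiv:2305.16992.
\bibitem{LowDegree} H.-Y. Huang, S. Chen, and J. Preskill, PRX Quantum \textbf{4}, 040337 (2023); A. Volberg and H. Zhang, arXiv:2210.14468.
\bibitem{Baum} J. Baum, M. Munowitz, A. N. Garroway, and A. Pines, J. Chem. Phys. \textbf{83}, 2015 (1985).
\bibitem{Schuster} T. Schuster and A. Elben, arXiv:2609.31830.
\bibitem{Lucas} A. Lucas, arXiv:1910.09539; C. Yin and A. Lucas, arXiv:2005.07558.
\bibitem{ChenLucas} C.-F. Chen and A. Lucas, Phys. Rev. A \textbf{104}, 062420 (2021).
\bibitem{Rhee} C.-H. Rhee and P. W. Glynn, Oper. Res. \textbf{63}, 1026 (2015).
\bibitem{PSW} Y. Polyanskiy, A. T. Suresh, and Y. Wu, \emph{Sample complexity of population recovery}, Proc. COLT (2017).
\bibitem{Saff} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields} (Springer, 1997).
\bibitem{Collins} B. Collins and P. \'Sniady, Commun. Math. Phys. \textbf{264}, 773 (2006).
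\bibitem{BH} F. G. S. L. Brand\~ao and A. W. Harrow, Commun. Math. Phys. \textbf{342}, 47 (2016).
\bibitem{RST} A. Rakhlin, K. Sridharan, and A. Tewari, Probab. Theory Relat. Fields \textbf{161}, 111 (2015).
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}\textbf{Supplemental Material}\end{center}

\section{Error analysis and noise}

\textit{Statistical errors}--
We prove Eq.~\eqref{eq:MK} for either sign, using a randomized multilevel estimator in the spirit of Ref.~\cite{Rhee}. Let $\Gamma=\sum_{|m|\le K}\cosh(mh)=\sinh[(K+\frac12)h]$. Consider a run with angle $\theta$ and outcome $y=\pm1$, in which $V^v$ was applied, $v\in\{0,1\}$. It defines a unit vector $\Xi\in\mathbb C^{2K+1}$ with components
\[
\Xi_m=\sqrt{\cosh(mh)/\Gamma}\;(\pm1)^v\,y\,e^{-im\theta}.
\]
Its mean $F$ at fixed $u$ satisfies $\E\|F\|^2=Q_K^\pm/\Gamma\le1/\Gamma$.

Set $L=\lceil\log_2\Gamma\rceil$ and $n_0=\lceil32\ln[8(L+1)\Gamma^2]\rceil$. For each $u$, draw an independent depth $d\in\{0,\dots,L\}$ with $\Pr(d\ge l)=2^{-l}$. At each level $l\le d$, record three independent batches of $n_02^l$ runs, and call their sample means $A_l,A_l',A_l''$. This takes $3n_0(L+1)$ runs on average.

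For the analysis, imagine that all levels are recorded. Let $r$ be the first level with $\|A_r\|^2\ge2^{-r}$, or $r=L$ if there is none. Define
\[
X=2^r\,\mathbf 1_{d\ge r}\,\mathrm{Re}\langle A_r',A_r''\rangle .
\]
This number can be computed from the levels actually recorded. Given $u$, the variables $r$, $d$ and the primed batches are independent. Hence $\E X=Q_K^\pm/\Gamma$. Since $\E(\|A_l'\|^2\,|\,u)\le\|F\|^2+2^{-l}$, we also have
\[
\E X^2\le\E\big[2^r(\|F\|^2+2^{-r})^2\big].
\]

The mean of $\|A_l-F\|$ is at most $(n_02^l)^{-1/2}\le2^{-l/2}/4$. By McDiarmid's inequality, $\|A_l-F\|$ exceeds $2^{-l/2}/2$ with probability at most $e^{-n_0/32}$. This happens at some level with probability at most $1/(8\Gamma^2)$. Because $2^L\le2\Gamma$, that event contributes at most $1/\Gamma$ to the bound on $\E X^2$.

Outside that event, not stopping at level $r-1$ implies $\|F\|^2\le\frac92\,2^{-r}$, which also holds trivially for $r=0$. Stopping at $r<L$ implies $2^{-r}\le4\|F\|^2$, while $2^{-L}\le1/\Gamma$. Therefore
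\[
2^r(\|F\|^2+2^{-r})^2\le31\cdot2^{-r}\le31(4\|F\|^2+1/\Gamma).
\]
It follows that $\Gamma X$ is an unbiased estimator of $Q_K^\pm$ with variance at most $156\,\Gamma$.

By Chebyshev's inequality, $\mathcal O(\Gamma/\epsilon^2)$ unitaries give both $Q_K^\pm$ to error $\epsilon/4$ with probability $0.9$. By Markov's inequality, the number of runs exceeds ten times its mean with probability at most $0.1$. Since $n_0(L+1)=\mathcal O((K+1)^2)$, Eq.~\eqref{eq:MK} follows. Medians of $\mathcal O(\log(1/\delta))$ repetitions reduce the failure probability to $\delta$.

\textit{Decoherence}--
The flip-flop Hamiltonian commutes with $\sum_i\sigma_i^z$. A fluctuating global field therefore multiplies $U$ by a collective $z$ rotation through a random angle $\varphi$, which we take to be independent and identically distributed between runs. Averaging replaces $\sigma_j^x(t)$ by $|\E e^{i\varphi}|\,R^\dagger\sigma_j^x(t)R$, where $R$ is a fixed collective $z$ rotation. This rotation preserves sizes and commutes with $V=\sigma_1^z$. By Eq.~\eqref{eq:filter}, both $Q_K^\pm$ acquire the factor $|\E e^{i\varphi}|^2$. The ratio in the main text lies in the interval~\eqref{eq:bracket} because, without noise, $Q_K^\pm/(Q_K^++Q_K^-)\ge Q_K^\pm$.

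\section{Operator growth with long-range interactions}

We write $\|\psi\|_2^2=2^{-N}\Tr\,\psi^\dagger\psi$, and let $\psi_w$ be the part of $W(t)$ of size $w$. The field in Eq.~\eqref{eq:H} preserves size, and the couplings change it by $\pm1$. Let $\Pi_l$ project onto strings that are nontrivial at site $l$. The size-raising part of $[H,\psi_w]$ is $\sum_l\chi_l$, where
\[
\chi_l=\sigma_l^x\,(1-\Pi_l)\sum_iJ_{li}[\sigma_i^x,\psi_w].
\]
A string of size $w+1$ occurs in at most $w+1$ of the $\chi_l$. The Cauchy--Schwarz inequality then gives
\[
\Big\|\sum_l\chi_l\Big\|_2^2\le(w+1)\sum_l\|\chi_l\|_2^2\le(w+1)\Lambda^2\sum_i\|[\sigma_i^x,\psi_w]\|_2^2\le4\Lambda^2w(w+1)\|\psi_w\|_2^2 .
\]
The size-lowering part is the adjoint map. Weight thus flows between sizes $w$ and $w+1$ at a rate of at most $4\Lambda\sqrt{w(w+1)}\,\|\psi_w\|_2\|\psi_{w+1}\|_2$. For $\mu(t)>0$, a second use of Cauchy--Schwarz yields
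\[
\frac{d}{dt}\sum_we^{\mu w}\|\psi_w\|_2^2\le\big[\dot\mu+8\Lambda\sinh(\mu/2)\big]\sum_ww\,e^{\mu w}\|\psi_w\|_2^2 .
\]
The bracket vanishes for $\tanh(\mu/4)=e^{-4\Lambda t}/2$. With this choice $e^{\mu(0)}=9$ and $\mu(t)\ge2e^{-4\Lambda t}$. Since $W$ has size one, we conclude that $T(k)\le9\exp(-2ke^{-4\Lambda t})$. The same proof covers couplings along several axes, including the flip-flop model, with $\Lambda$ the sum of their spectral norms.

\section{Convergence of modified OTOCs}

On each of the first $n$ sites, the protocol of Refs.~\cite{Joshi,Vermersch} replaces one of the two correlated inputs by
\[
\tfrac12(1+\mathbf n\cdot\boldsymbol\sigma)-\tfrac14(1-\mathbf n\cdot\boldsymbol\sigma)=\tfrac14(1+3\,\mathbf n\cdot\boldsymbol\sigma).
\]
This cancels the factor $1/3$ of Eq.~\eqref{eq:corr} on those sites only. Thus $O_n$ is the mean commutation sign of $P$ with $V$ under weights proportional to $c_P^2\,3^{-|P|_{>n}}$. Here $|P|_{>n}$ counts the non-identity factors beyond site $n$.

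For $B=0$, $\sigma_j^x$ is conserved and
\[
\sigma_j^z(t)=\sigma_j^z\prod_{l\ne j}\big[\cos(2J_{lj}t)-i\sin(2J_{lj}t)\,\sigma_j^x\sigma_l^x\big].
\]
For $W=(\sigma_j^x+\sigma_j^z)/\sqrt2$, half of the weight therefore stays on $\sigma_j^x$. In the other half, each site $l\ne j$ carries $\sigma_l^x$ independently with probability $q_l=\sin^2(2J_{lj}t)$. For $n\ge j$ this gives
\begin{equation}
O=1-q_1,\qquad O_n-O=q_1\frac{1-\zeta_n}{1+\zeta_n},\qquad \zeta_n=\prod_{l>n}\Big(1-\frac{2q_l}{3}\Big).
\end{equation}
Fix $\alpha>1/2$ and a time with $q_1\ne0$. For large $n$ and $N\ge2n$, $1-\zeta_n$ is of order $n^{1-2\alpha}$, which proves (i). The sum $\sum_lq_l$ is bounded uniformly in $N$, and $T(k)\le(\sum_lq_l)^k/k!$. Hence $K=\mathcal O[\ln(1/\epsilon)/\ln\ln(1/\epsilon)]$ suffices in Eq.~\eqref{eq:MK}, which proves (ii).

\section{Lower bound on the number of runs}

We prove Eq.~\eqref{eq:lower}. We first construct a polynomial and use it to define two ensembles of dynamics, as is done with classical distributions in population recovery~\cite{PSW}. We then reduce any protocol to queries of a classical Gaussian field, and bound the information these queries reveal. Constants $C$ and $c$ are independent of $k$, $M$, $N$ and $\epsilon$.

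\textit{A polynomial that is small on the accessible interval}--
Let $\mathcal I=[-1/3,1/3]$ and
\[
I=\int_{1/3}^1\frac{dx}{\sqrt{(x^2-1/9)(1-x^2/9)}} .
\]
Expanding $(1-x^2/9)^{-1/2}$ gives a series of positive terms, $I=1.7627\ldots+0.0316\ldots+0.0013\ldots+\cdots$. Thus $e^{8I/9}>4.93$, and we fix $b$ strictly between these two numbers. We claim that for large $k$ there is a real polynomial $\Delta(z)=\sum_{w=1}^{k-2}\Delta_wz^w$ with
\begin{equation}
\Delta(1)=1,\qquad \mathcal A:=\sum_w|\Delta_w|\le\mathcal A_0,\qquad \delta:=\max_{\mathcal I}|\Delta|\le Cb^{-k},
\label{eq:Delta}
\end{equation}
where $\mathcal A_0$ is independent of $k$.

Consider
\[
\Phi(z)=\mathrm{Re}\int_{1/3}^z\frac{dx}{\sqrt{(x^2-1/9)(1-x^2/9)}} .
\]
The period of the integral around $\mathcal I$ is imaginary, so $\Phi$ is harmonic on $\{|z|<3\}\setminus\mathcal I$. It vanishes on $\mathcal I$. On the unit circle the square root equals $z|1-z^2/9|$. There $\Phi=I$, and its radial derivative is $|1-z^2/9|^{-1}\le9/8$. In particular, $\Phi\ge0$ in the unit disk, so $\Phi$ is subharmonic for $|z|<3$.

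Take $0<\lambda<8/9$ and put $v_0=\lambda(\Phi-I)$. For some $r_0\in(1,3)$ and $\gamma>0$, we have $v_0<\ln|z|-\gamma$ on $|z|=r_0$. Define $v=v_0$ in the unit disk, $v=\max(v_0,\ln|z|-\gamma)$ for $1\le|z|\le r_0$, and $v=\ln|z|-\gamma$ beyond. This function is subharmonic in the plane and harmonic near the unit circle. By the Riesz representation~\cite{Saff},
\[
v(z)+\gamma=\int\ln|z-x|\,d\omega(x).
\]
Here $\omega$ is a conjugation-symmetric probability measure, whose compact support avoids the unit circle.

Choose real monic polynomials $p_d$ of even degree $d$, with zeros in this support, whose zero distributions converge weakly to $\omega$. Then $d^{-1}\ln|p_d|\to\gamma$ in $C^2$ on the unit circle. Upper semicontinuity of the logarithmic kernel gives $\max_{\mathcal I}|p_d|\le e^{d[\gamma-\lambda I+o(1)]}$. For $\beta>0$ set
\[
p(z)=\frac{p_d(z)}{p_d(1)}\Big(\frac{1+z}2\Big)^{\lceil\beta d\rceil}.
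\]
The function $\ln|p_d(e^{i\vartheta})|$ is even in $\vartheta$, with second derivative $o(d)$. Also $|\cos(\vartheta/2)|\le e^{-\vartheta^2/8}$ for $|\vartheta|\le\pi$. We can therefore fix $\lambda$ near $8/9$, $\beta$ small and $d$ large, so that
\[
|p(e^{i\vartheta})|\le e^{-c\vartheta^2}\quad(|\vartheta|\le\pi),\qquad \max_{\mathcal I}|p|\le b^{-\deg p}.
\]

Take $\Delta=z\,p^r$ with $r=\lfloor(k-3)/\deg p\rfloor$. Only the bound on $\mathcal A$ remains to be shown. With $\mu=p'(1)$, the function $e^{-i\mu\vartheta}p(e^{i\vartheta})$ has derivative $\mathcal O(|\vartheta|)$. By Parseval's identity, the coefficients $e_w$ of $p^r$ obey
\[
\sum_we_w^2\le Cr^{-1/2},\qquad \sum_w(w-r\mu)^2e_w^2\le Cr^2\int_{-\pi}^{\pi}\vartheta^2e^{-2c(r-1)\vartheta^2}d\vartheta\le Cr^{1/2}.
\]
Cauchy--Schwarz with weights $1+(w-r\mu)^2/r$, whose reciprocals sum to $\mathcal O(\sqrt r)$, gives $\sum_w|e_w|\le C$. This proves Eq.~\eqref{eq:Delta}.

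\textit{Two ensembles of dynamics}--
Let $W=\sigma_0^z$ and $V=\sigma_1^z$. We call spin $0$ the probe, the pair $\{0,1\}$ the system $S$, and the other $N'=N-2$ spins the bath. Put $\eta=2\mathcal A_0\epsilon$. For $s\in[-1,1]$, define
\[
a_w^\pm=\frac{\eta}{2\mathcal A}\big(|\Delta_w|\pm s\Delta_w\big)\ge0,\qquad \sum_w(a_w^++a_w^-)=\eta .
\]
Let $G_\pm=\sum_P\xi_P^\pm P$, where the sum is over bath strings of size $1\le w\le k-2$. The $\xi_P^\pm$ are independent centered Gaussians of variance $a_w^\pm/[3^w\binom{N'}w]$. With $R$ Haar-random on all spins except the probe, set
\[
G=G_++\sigma_1^xG_-,\qquad U=R\,e^{-i\sigma_0^yG/2},\qquad W(t)=\sigma_0^z\cos G-\sigma_0^x\sin G .
\]

The operator $W'=\sigma_0^z-\sigma_0^xG$ contains only strings of size at most $k$. From $|e^{ix}-1-ix|\le x^2/2$ and Wick's theorem,
\[
\E\|W(t)-W'\|_2^2\le\tfrac14\,\E\,2^{-N}\Tr\,G^4\le\tfrac34\eta^2 .
\]
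With probability at least $0.99$, we thus have $T(k)\le\|W(t)-W'\|_2^2\le75\eta^2$. The part of $W'$ that anticommutes with $V$ has weight $\sum_P(\xi_P^-)^2$. As $N\to\infty$, this converges in probability to $\eta(1-s/\mathcal A)/2$. For large $N$, with probability at least $0.98$,
\[
T(k)\le75\eta^2,\qquad O(t)=1-\eta+s\eta/\mathcal A+\mathcal O(\eta^{3/2}).
\]

If $\epsilon_0$ is small enough, then $T(k)\le\epsilon/4$, and the OTOCs for $s=\pm1$ are separated by more than $2\epsilon$. A successful protocol therefore identifies $s=\pm1$ with probability at least $0.98\times2/3$. Its two distributions of measurement records must have total variation distance at least $0.3$.

We now bound this distance. By convexity and refinement, we may take the protocol to be deterministic, with rank-one measurements. A record then fixes the input $\rho_a$ and the measurement element $E_a=\ket{\phi_a}\bra{\phi_a}$ of each run $a=1,\dots,M$. In the next three steps, $N\to\infty$ at fixed $k$, $M$ and $\eta$. All errors are uniform over protocols.

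\textit{Only the probe carries information}--
Let $D=2^{N-1}$, and let $\tilde\rho$ be the tensor product of the $M$ states just before $R$. The Weingarten formula~\cite{Collins} reads
\[
\E_R\,R^{\otimes M}\tilde\rho\,R^{\dagger\otimes M}=D^{-M}\sum_{\pi,\pi'}\big[\delta_{\pi\pi'}+\mathcal O_M(1/D)\big]\,\Tr'(\pi'^{-1}\tilde\rho)\otimes\pi .
\]
The permutations act on the $M$ copies of the non-probe spins, and $\Tr'$ traces out these spins. Each $\Tr'(\pi'^{-1}\tilde\rho)$ has trace norm at most one. Apart from its coefficient, each term thus contributes at most $\prod_a\Tr E_a$ to the probability of a record. Now $\prod_a[\Tr E_a/(2D)]$ is the law of the records for maximally mixed outputs. Hence the $\mathcal O_M(1/D)$ terms sum to $\mathcal O_M(1/D)$ over all records.

For $\pi=\pi'\ne1$, write $\ket{\phi_a}=\sum_{x=0,1}\ket x\ket{\phi_{a,x}}$, and let $a$ be the last run moved by $\pi$. Every entry of $\Tr'(\pi\bigotimes_{a'}E_{a'})$ is a product of overlaps. One of them pairs $\phi_{a,x}$ with a vector from an earlier run. Let $\chi$ be any unit vector fixed by the earlier outcomes. Under the maximally mixed law, completeness of the measurement shows that $|\braket{\chi|\phi_{a,x}}|^2/\Tr E_a$ has conditional mean $1/(2D)$. These terms therefore sum to $\mathcal O_M(D^{-1/2})$.

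The remaining term describes a measurement of the probe alone, with elements $F_a=\Tr'E_a/D$.

\textit{Reduction to product inputs}--
We use the conditioning argument of Ref.~\cite{BH}. For every state $\rho$ there is a mixture $\rho'$ of products over $S$ and the individual bath spins, with the following property. For fixed $m$ and a uniformly random set $Y$ of $m$ bath spins,
\begin{equation}
\E_Y\|\rho_{SY}-\rho'_{SY}\|_1=\mathcal O_m(N^{-1/4}).
\label{eq:deF}
\end{equation}

To see this, order the bath at random and imagine a four-outcome, informationally complete measurement of every spin. Condition on the order and on the first $r$ bath outcomes. Let $H_r\le\ln4$ be the conditional entropy of the next bath outcome, and $H'_r\le\ln16$ that of the outcomes of $S$. Both are nonincreasing in $r$. Consider the conditional joint law of the outcomes of $S$ and of the next $m$ bath spins. By the chain rule, its mean relative entropy to the product of its $m+1$ marginals is
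\[
H'_r-H'_{r+m}+\sum_{l<m}(H_r-H_{r+l}).
\]
Averaged over $0\le r<\lfloor\sqrt{N'}\rfloor$, this telescopes to $\mathcal O(m^2/\sqrt N)$.

Pinsker's inequality and informational completeness then bound the mean trace distance between the corresponding conditional quantum states by $\mathcal O_m(N^{-1/4})$. Define $\rho'$ as the average of the products of conditional marginals, with the first $r$ spins set to be maximally mixed. A random $Y$ meets these spins with probability $\mathcal O(m/\sqrt N)$. This proves Eq.~\eqref{eq:deF}.

\textit{Reduction to a Gaussian field}--
Let $\Pi_\tau$ project onto $\sigma_1^x=\tau$, and write $G^{(\tau)}=G_++\tau G_-$. Resolving $F$ in the eigenbasis of $\sigma_0^y$ gives
\[
e^{i\sigma_0^yG/2}Fe^{-i\sigma_0^yG/2}=\sum_{\tau=\pm1}\;\sum_{\nu=0,\pm1}F^{(\nu)}\otimes\Pi_\tau\otimes e^{i\nu G^{(\tau)}},\qquad\|F^{(\nu)}\|\le\Tr F .
\]
The products $\prod_a\Tr F_a$ sum to $2^M$ over all records. It therefore suffices to approximate
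\[
\E\prod_a\Tr\big[\rho_a\,(K_a\otimes e^{i\nu_aG^{(\tau_a)}})\big]
\]
uniformly over the states $\rho_a$ and over operators $K_a$ on $S$ with norm at most one.

Expand the exponentials and apply Wick's theorem. A pair joining runs $a$ and $a'$ inserts one uniformly random string of size $w$ at both ends, with coefficient $a_w^++\tau_a\tau_{a'}a_w^-$. The series is dominated by that of $e^{M^2\eta/2}$, so we may take the limit term by term.

In a fixed term, the strings of different pairs have disjoint supports with probability $1-\mathcal O(1/N)$. A pair within one run then gives the factor $\eta$, since $P^2=1$. Each trace depends only on a marginal of $\rho_a$ on $S$ and a random bath set of bounded size. By Eq.~\eqref{eq:deF}, we may replace the $\rho_a$ by $\rho_a'$, one at a time.

A product bath state is a list $x=(\mathbf n_i)$ of Bloch vectors. It lies in the unit ball for the scalar product $\langle x,x'\rangle=N'^{-1}\sum_i\mathbf n_i\cdot\mathbf n_i'$. Up to $\mathcal O(1/N)$, a pair between different runs gives
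\begin{equation}
C_s(\tau,x;\tau',x')=\frac\eta{\mathcal A}\times
\begin{cases}\sum_w|\Delta_w|z^w,&\tau=\tau',\\ s\,\Delta(z),&\tau\ne\tau',\end{cases}
\qquad z=\frac{\langle x,x'\rangle}3 .
\label{eq:cov}
\end{equation}
This kernel is positive semidefinite because $a_w^\pm\ge0$. The bath part of the series resums to
\[
\exp\Big[-\frac\eta2\sum_a\nu_a^2-\sum_{a<a'}\nu_a\nu_{a'}C_s(\tau_a,x_a;\tau_{a'},x_{a'})\Big],
\]
which is a Gaussian characteristic function.

Up to vanishing total variation distance, the protocol is therefore a randomized strategy for the following game. A centered Gaussian field $g(\tau,x)$ with covariance $C_s$ is drawn once. In run $a$, one chooses $(\tau_a,x_a)$, a probe state and a probe measurement. The probe is rotated about $y$ by $g_a=g(\tau_a,x_a)$ plus an independent Gaussian angle. That angle has variance $\eta-C_s(\tau_a,x_a;\tau_a,x_a)\ge2\eta/3$, which does not depend on $s$. By convexity, we again consider deterministic strategies only.

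\textit{Information gained by adaptive queries}--
Let $P_s$ be the law of the record, and let $\ell_a$ be the derivative with respect to $g_a$ of the log-probability of outcome $a$. Given the field, the $\ell_a$ are martingale differences.

They are also bounded. The independent angle shrinks the probe's Bloch vector $\mathbf r$ in the $xz$ plane by a factor $\kappa\le e^{-\eta/3}$. For a measurement element proportional to $1+\mathbf m\cdot\boldsymbol\sigma$, put $t_\perp=|\mathbf m_\perp||\mathbf r_\perp|\le1-|m_yr_y|$. If $t_\perp=0$ we have $\ell_a=0$, and otherwise
\[
|\ell_a|\le\frac{\kappa t_\perp}{1-|m_yr_y|-\kappa t_\perp}\le\frac{\kappa}{1-\kappa}\le\frac3\eta .
\]

For each record we apply the Gaussian interpolation formula $\partial_s\E f=\frac12\sum_{a,a'}(\partial_sC_s)_{aa'}\,\E\,\partial_a\partial_{a'}f$. By Eq.~\eqref{eq:cov}, only pairs with $\tau_a\ne\tau_{a'}$ contribute. Using $\mathcal A\ge1$ and the orthogonality of martingale differences, we find
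\begin{equation}
\|\partial_sP_s\|_1\le\eta\,\E\Big|\sum_a\ell_aS_a\Big|\le3\Big(\sum_a\E S_a^2\Big)^{1/2},\qquad
S_a=\sum_{a'<a:\ \tau_{a'}\ne\tau_a}\ell_{a'}\,\Delta\!\Big(\frac{\langle x_{a'},x_a\rangle}3\Big).
\label{eq:interp}
\end{equation}

Since $x_a$ depends on earlier outcomes, we need a bound on $S_a$ that is uniform in $x_a$. Let $d_a$ be martingale differences with $|d_a|\le1$, and let $x_a$ be predictable vectors in the unit ball. Let $\psi$ be $1$-Lipschitz with $\psi(0)=0$. Then
\begin{equation}
\E\sup_{\|x\|\le1}\Big|\sum_{a\le M}d_a\,\psi(\langle x_a,x\rangle)\Big|^2\le CM\ln^3(2M).
\label{eq:chain}
\end{equation}
This is an instance of sequential chaining~\cite{RST}, and we include the proof.

Fix $x$ and $l\ge1$, and start from $\hat x=0$. At step $a$, as long as $|\langle x_a,x-\hat x\rangle|>2^{-l}$, add $\pm2^{-l}x_a$ to $\hat x$, with the sign of this scalar product. Then record $v_a^l=\langle x_a,\hat x\rangle$, which is within $2^{-l}$ of $\langle x_a,x\rangle$. Each update lowers $\|x-\hat x\|^2$ by at least $4^{-l}$, so there are at most $4^l$ updates. Their indices and signs form one of at most $(2M+1)^{4^l}$ lists. Each fixed list defines a predictable sequence $v_a^l$.

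Put $v_a^0=0$, and telescope $\psi(\langle x_a,x\rangle)$ over the levels $l\le\lceil\log_2(2M)\rceil$. The remainders contribute at most $1$ to the sum in Eq.~\eqref{eq:chain}. The increments obey $|\psi(v_a^l)-\psi(v_a^{l-1})|\le3\cdot2^{-l}$. For an arbitrary pair of lists we clip the increments to this bound, which changes nothing for the pair generated by $x$. Now apply Azuma's inequality and a union bound over pairs of lists. The largest sum at level $l$ has root mean square at most
\[
C2^{-l}\sqrt{M\,4^l\ln(2M)}=C\sqrt{M\ln(2M)} .
\]
Summing over levels proves Eq.~\eqref{eq:chain}.

By Markov's inequality for polynomials, $y\mapsto\Delta(y/3)$ is $k^2\delta$-Lipschitz on $[-1,1]$. It vanishes at $0$, and we extend it by constants outside this interval. For each $\tau=\pm1$, we apply Eq.~\eqref{eq:chain} with $d_a=\eta\,\ell_a\mathbf 1_{\tau_a=\tau}/3$. This gives $\E S_a^2\le C(k^2\delta/\eta)^2M\ln^3(2M)$. Integrating Eq.~\eqref{eq:interp} over $s$ and using Eq.~\eqref{eq:Delta}, we obtain
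\[
\|P_1-P_{-1}\|_1\le C\,\eta^{-1}k^2\,b^{-k}\,M\ln^{3/2}(2M).
\]
Since $b>4.93$, the right-hand side tends to zero as $k\to\infty$ whenever $M\le4.93^k$. For large $k$, and then for large $N$, the records of the original protocol have total variation distance below $0.3$. This contradicts its success and proves Eq.~\eqref{eq:lower}.

\end{document}
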